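\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}

\title{On the classification of commuting differential operators with Weyl group invariant principal symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Schr\"odinger operators that belong to a commuting family whose principal symbols are the basic invariants of a Weyl group of type $A$, $B$, $D$ or $E$, and whose terms of the next order vanish. No symmetry, singularity or periodicity of the potential is assumed. Such an operator is a direct sum of one-variable operators, elliptic systems and their degenerations. This proves Oshima's conjecture for all families closed under taking adjoints, and without that restriction in rank two.
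\end{abstract}

\section{Introduction}

The known quantum integrable systems attached to a root system include the Calogero--Moser--Sutherland models, Inozemtsev's extension of them, and Toda lattices with or without boundary terms. Some of their potentials are Weyl group invariant and have poles, while others are entire and have no symmetry. In every case the Schr\"odinger operator lies in a commuting family whose principal symbols are the basic invariants of the Weyl group. Our purpose is to recover the list of these systems from the shape of the family alone.

Let $\Sigma\subset\boldsymbol{R}^n$ be an irreducible root system of rank $n\ge2$ with Weyl group $W$, and let $\ip{\ }{\ }$ be the standard bilinear form on $\C^n$. Choose homogeneous generators $p_1=\ip\xi\xi,p_2,\dots,p_n$ of $\C[\xi]^W$, of degrees $d_j$. Let
\[
L=-\Delta+R(x),
\]
where $R$ is any holomorphic function on a ball in $\C^n$.

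\begin{definition}
We call $L$ \emph{integrable of type $\Sigma$} if there are mutually commuting differential operators $P_1=-L,P_2,\dots,P_n$ with holomorphic coefficients such that
\begin{equation}\label{eq:shape}
P_j=p_j(\partial)+(\text{terms of order at most } d_j-2).
\end{equation}
\end{definition}

The periods of the Weierstrass function $\wp$ are allowed to be infinite. Thus, up to a dilation and an additive constant, $\wp(t)$ is elliptic, $\sinh^{-2}t$ or $t^{-2}$.

\begin{theorem}\label{thm:ADE}
Let $L$ be integrable of type $A_n$, $D_n$ or $E_n$. After a translation, $R$ is a constant plus a sum of potentials attached to mutually orthogonal irreducible subsystems $\Psi\subset\Sigma$. Each summand is one of the following:
\begin{enumerate}
\item[(1)] $u(\ip\alpha x)$, where $\Psi=\{\pm\alpha\}$ and $u$ is arbitrary;
\item[(2)] $C\sum_{\alpha\in\Psi^+}\wp(\ip\alpha x)$;
\item[(3)] $\sum_{\alpha\in\Pi}C_\alpha e^{\lambda\ip\alpha x}$, where $\Pi$ is a base of $\Psi$, or a base together with the lowest root.
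\end{enumerate}
\end{theorem}

For a non-zero solution $\varphi$ of $\varphi''=\lambda^2\varphi$ with $\lambda\ne0$, put
\[
\N(\varphi)=\spn(\varphi'/\varphi^2,\ 1/\varphi^2).
\]
For example, $\N(e^t)=\spn(e^{-t},e^{-2t})$. In two variables, we call the substitution $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ the \emph{duality}.

\begin{theorem}\label{thm:B}
Let $L$ be integrable of type $B_n$. Then the variables split into blocks, and $R$ is a sum of functions of the separate blocks. The function of a block of size one is arbitrary. For a block of size $m\ge2$ it is one of the following, up to an additive constant, a signed permutation, a translation, a dilation and, if $m=2$, the duality.
\begin{enumerate}
\item[(I)] $C\sum_{i<j}\{U(x_i-x_j)+U(x_i+x_j)\}+\sum_iv(x_i)$, where
\[
\begin{array}{ll}
U=\wp \text{ (elliptic)}, & v\in\spn(\wp(t+\omega);\ 2\omega\text{ is a period}),\\
U=\sinh^{-2}t, & v\in\spn(\sinh^{-2}t,\cosh^{-2}t,\cosh2t,\cosh4t),\text{ or}\\
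U=t^{-2}, & v\in\spn(t^{-2},t^2,t^4,t^6).
\end{array}
\]
\item[(II)] $C\sum_{i<j}U(x_i-x_j)+\sum_iv(x_i)$, where
\[
\begin{array}{ll}
U=\wp \text{ (elliptic)}, & v=0,\\
U=\sinh^{-2}t, & v\in\spn(e^{\pm2t},e^{\pm4t}),\text{ or}\\
U=t^{-2}, & v\in\spn(t,t^2,t^3,t^4).
\end{array}
\]
\item[(III)] $\sum_{i<m}e^{x_i-x_{i+1}}+Ce^{-x_1-x_2}+C'e^{x_{m-1}+x_m}+v(x_1)+w(x_m)$, where $v\in\N(e^t-Ce^{-t})$ and $w\in\N(e^{-t}-C'e^t)$. If $m=2$, the term $CC'e^{x_2-x_1}$ is added.
\item[(IV)] $m\ge3$ and $\sum_{i<m}e^{x_i-x_{i+1}}+Ce^{x_m-x_1}$.
\item[(V)] $m=2$ and $v(x_1)+w(x_2)$, with $v,w$ arbitrary.
\item[(VI)] $m=2$ and $u(x_1+x_2)+u(x_1-x_2)+v(x_1)+w(x_2)$, where
\begin{enumerate}
\item[(a)] $u\in\spn\bigl(\wp(t),(\wp(t/2)-e_3)^2/\wp'(t/2)^2\bigr)$ and $v=w\in\spn\bigl(\wp,(\wp-e_3)^{-1}\bigr)$, with $e_3$ any root of the Weierstrass cubic;
\item[(b)] $u\in\spn(\cosh t,\cosh2t)$ and $v,w\in\C\sinh^{-2}t$;
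\item[(c)] $u\in\spn(e^t,e^{2t})$, $v\in\C e^{-2t}$ and $w\in\C\sinh^{-2}t$; or
\item[(d)] $u\in\spn(t^2,t^4)$ and $v,w\in\C t^{-2}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The potentials in these lists are known to be completely integrable. See \cite{Os2} for the classical types, and \cite{Ch,E} for type $E$. The potential (VI\,b) is the limit of (VI\,a) in which one period tends to infinity and $x_1$ is shifted by half of that period. The potentials (VI\,c) and (VI\,d) are limits of (VI\,b).

Ochiai, Oshima and Sekiguchi classified the $W$-invariant families of classical type \cite{OOS,OS,OO}. Later work replaced invariance by other hypotheses. Ochiai \cite{O} treated type $B_2$ when at least two terms of the potential have poles. Taniguchi \cite{T} assumed inverse square singularities with generic coupling constants, and Oshima \cite{Os1} treated a class of periodic potentials. Wakida \cite{W} showed that in type $B_n$ the potential is a sum of functions of the roots. Purely exponential potentials in classical mechanics were studied by Kozlov and Treshchev \cite{KT}. In \cite[\S9]{Os2}, Oshima conjectured that no hypothesis on $R$ is needed: if the principal symbols are the basic invariants of $B_n$, then $L$ is a direct sum of one-variable operators, elliptic systems and the limits of these which he lists.

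Theorem~\ref{thm:B} proves this conjecture for families of the form \eqref{eq:shape}. Suppose that only the principal symbols are prescribed. Then $\frac12(P_j+(-1)^{d_j}\,{}^tP_j)$, where ${}^tP_j$ is the formal adjoint, commutes with $L$ and has the form \eqref{eq:shape}. Hence our theorems apply whenever $\C[P_1,\dots,P_n]$ is closed under taking adjoints. For $n=2$ they always apply, so that case of the conjecture is settled completely. For $n\ge3$ we do not know whether the condition on the terms of order $d_j-1$ can be dropped. In type $E$, Theorem~\ref{thm:ADE} appears to be new even for invariant families. The types $F_4$ and $G_2$ are not treated here.

In Section~\ref{sec:red} we localize the family near an intersection of two mirrors in the space of \emph{momenta}. This reduces the problem to rank two without using any singularity of $R$. The two resulting functional equations are solved in Sections~\ref{sec:A2} and~\ref{sec:B2}. The main difficulty is the equation of type $B_2$ for entire functions, which we handle by a growth argument. The solutions are assembled in Sections~\ref{sec:ADE} and~\ref{sec:Bn}.

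\section{Rank-two reduction}\label{sec:red}

From now on $\Sigma$ is of type $A$, $B$, $D$ or $E$, and $L$ is integrable of type $\Sigma$. All roots other than the short roots of $B_n$ satisfy $\ip\alpha\alpha=2$. Put $H_\alpha=\{\xi;\ip\alpha\xi=0\}$.

We use Weyl symbols, so that $\sum a_\gamma(x)\partial^\gamma$ has the symbol $\exp(-\frac12\ip{\partial_x}{\partial_\xi})\sum a_\gamma\xi^\gamma$. The symbol of a commutator is
\[
\{a,b\}+\tfrac1{24}\{a,b\}_3+\cdots,\qquad
\{a,b\}=\ip{\partial_\xi a}{\partial_xb}-\ip{\partial_xa}{\partial_\xi b}.
\]
Here $\{\ ,\ \}_3$ is the cube of the bidifferential operator $\{\ ,\ \}$, and the omitted terms lower the degree in $\xi$ by at least five.

A homogeneous invariant $F$ of degree $d$ is a polynomial in the $p_j$. The same polynomial in the $P_j$ has a symbol with leading term $F$ and, by \eqref{eq:shape}, no term of degree $d-1$. Denote its terms of degrees $d-2$ and $d-4$ by $-q_F$ and $r_F$, and extend this notation linearly to $\C[\xi]^W$. The map $F\mapsto q_F$ is a derivation, and $q_{p_1}=R$. Commutativity gives, for all invariants $F$ and $F'$,
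\begin{gather}
\{F,q_{F'}\}+\{q_F,F'\}=0,\label{eq:lev2}\\
\{F,r_{F'}\}+\{r_F,F'\}+\{q_F,q_{F'}\}
=\tfrac1{24}\bigl(\{F,q_{F'}\}_3+\{q_F,F'\}_3\bigr).\label{eq:lev4}
\end{gather}
Define a vector $\theta(x,\xi)$ by $q_{p_j}=\frac12\ip\theta{\nabla p_j}$. Then $q_F=\frac12\ip\theta{\nabla F}$ for every invariant $F$, and $R=\ip\theta\xi$.

\begin{lemma}\label{lem:theta}
There are functions $u_\alpha$ of one variable such that
\begin{equation}\label{eq:theta}
\theta=\sum_{\alpha\in\Sigma^+}u_\alpha(\ip\alpha x)\frac{\alpha}{\ip\alpha\xi}+S(\xi)x+\theta_0(\xi).
\end{equation}
Here $S$ is a symmetric matrix, rational and homogeneous of degree $-1$. Its only poles are simple ones along the mirrors, and
\[
\ip\alpha\xi S|_{H_\alpha}=\sigma_\alpha(\xi)\,\alpha\otimes\alpha .
\]
The function $\sigma_\alpha$ is regular at the generic point of $H_\alpha\cap H_\beta$, unless $\alpha$ and $\beta$ lie in a subsystem of type $B_2$. In types $A$, $D$ and $E$ we can take $S=0$.
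\end{lemma}

\begin{proof}
The Jacobian of $p_1,\dots,p_n$ is a non-zero multiple of $\prod_{\alpha\in\Sigma^+}\ip\alpha\xi$. Hence $\theta$ is rational and homogeneous of degree $-1$ in $\xi$, with at most simple poles along the mirrors. At a generic point of $H_\alpha$ the vectors $\nabla p_j$ span $H_\alpha$, so $\ip\alpha\xi\theta|_{H_\alpha}=\rho_\alpha\alpha$ for a scalar function $\rho_\alpha$. By \eqref{eq:lev2}, the matrix $\partial_x\theta$ is symmetric. Therefore $\rho_\alpha=\rho_\alpha(t,\xi)$ depends on $x$ only through $t=\ip\alpha x$, and the tensor $\partial_x^k\theta$ has the residue $\partial_t^k\rho_\alpha\cdot\alpha^{\otimes(k+1)}$.

Suppose that exactly $m$ mirrors contain $H_\alpha\cap H_\beta$. If $k\ge m-2$, the $(k+1)$-th tensor powers of the corresponding positive roots are linearly independent. A suitable component of $\partial_x^k\theta$ then has, near a generic point of $H_\alpha\cap H_\beta$, a pole along $H_\alpha$ only, with residue $\partial_t^k\rho_\alpha$. So $\partial_t^k\rho_\alpha$ is regular at that point.

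We always have $m\le4$. Thus $\partial_t^2\rho_\alpha$ has no poles on $H_\alpha$, and since it has degree zero it does not depend on $\xi$. Choose $u_\alpha$ with $u_\alpha''=\partial_t^2\rho_\alpha$. After the sum in \eqref{eq:theta} is subtracted from $\theta$, the second $x$-derivatives of the remainder have no poles and have degree $-1$. So they vanish, which proves \eqref{eq:theta}. The case $k=1$, $m\le3$ gives the assertion on $\sigma_\alpha$. In types $A$, $D$ and $E$ it shows that $\sigma_\alpha$ is constant, and we absorb $\sigma_\alpha t$ into $u_\alpha$.
\end{proof}

We put $u_{-\alpha}(t)=u_\alpha(-t)$ and $\sigma_{-\alpha}=-\sigma_\alpha$. Since $R=\ip\theta\xi$, the vector $S\xi$ is constant and
\begin{equation}\label{eq:R}
R=\sum_{\alpha\in\Sigma^+}u_\alpha(\ip\alpha x)+\ip{S\xi}x+\text{const}.
\end{equation}

Now take a plane whose roots form a system $\Sigma_0$ of type $A_2$ or $B_2$. Let $X$ be its orthogonal complement, and let $\zeta$ be a generic point of $X$. Denote by $y$ and $\eta$ the components of $x$ and $\xi$ in the plane. Let $G=\ip\eta\eta$, and let $G'(\eta)$ be a second basic invariant of $W(\Sigma_0)$, of degree $3$ or $4$. Put
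\[
q=\tfrac12\ip\theta{\nabla G},\qquad q'=\tfrac12\ip\theta{\nabla G'}.
\]
These functions are holomorphic at $\xi=\zeta$, because $\ip\alpha{\nabla G}$ and $\ip\alpha{\nabla G'}$ vanish on $H_\alpha$ for $\alpha\in\Sigma_0$.

\begin{lemma}\label{lem:local}
In type $A_2$, we have $\{q,q'\}=0$ at $\xi=\zeta$. In type $B_2$, there is a function $\phi(x)$ such that $\{q,q'\}=\ip\eta{\partial_y\phi}+O(\eta^2)$ at $\xi=\zeta+\eta$.
\end{lemma}

\begin{proof}
The stabilizer of $\zeta$ is $W(\Sigma_0)$. By interpolating on the orbit $W\zeta$ and averaging, we find $W$-invariant polynomials $F,F'$ which agree with $G,G'$ at $\zeta$ to any prescribed order. Since $\theta$ has a fixed denominator, $q_F,q_{F'}$ then also agree with $q,q'$ to any prescribed order. Therefore \eqref{eq:lev4} gives
\[
\{q,q'\}=-2\ip\eta{\partial_y}r_{F'}+\tfrac1{24}\{q,G'\}_3+O(\eta^2)
\qquad(\xi=\zeta+\eta).
\]
At $\eta=0$, the function $q$ is $\sum_{\alpha\in\Sigma_0^+}u_\alpha$ plus an affine function of $x$. So the lowest term in $\eta$ of $\{q,G'\}_3$ is $-\sum u_\alpha'''\,\ip\alpha{\partial_\eta}^3G'$. The polynomial $\ip\alpha{\partial_\eta}^3G'$ is odd under the reflection in $H_\alpha$. Hence it is zero in type $A_2$ and a multiple of $\ip\alpha\eta$ in type $B_2$. Both assertions follow.
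\end{proof}

\begin{proposition}\label{prop:A2}
Let $\alpha_1,\alpha_2,\alpha_3$ be roots of equal length with sum zero, and let $\zeta\in H_{\alpha_1}\cap H_{\alpha_2}$ be generic. There are constants $c_i$ such that the functions $f_i(t_i)=u_{\alpha_i}(t_i)+\sigma_{\alpha_i}(\zeta)t_i+c_i$ satisfy
\begin{equation}\label{eq:A2}
f_1'(f_2-f_3)+f_2'(f_3-f_1)+f_3'(f_1-f_2)=0\qquad(t_1+t_2+t_3=0).
\end{equation}
\end{proposition}

\begin{proof}
Put $t_i=\ip{\alpha_i}x$ and $D_i(\eta)=\ip{\alpha_i}{\nabla G'}/(2\ip{\alpha_i}\eta)$. The linear form $D_i$ is non-zero and invariant under the reflection in $H_{\alpha_i}$. So the $D_i$ span the linear forms on the plane, and $D_i(\alpha_i)=0$. By the rotation of order three, $D_i(\alpha_{i+1})=-D_i(\alpha_{i-1})$ is a non-zero number independent of $i$.

Extend $\sigma_{\alpha_i}$ holomorphically to a neighborhood of $\zeta$. Then $S-\sum_i\sigma_{\alpha_i}\alpha_i\otimes\alpha_i/\ip{\alpha_i}\xi$ is holomorphic there. Thus, for suitable $c_i$,
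\[
q=\sum_if_i+c+O(\eta),\qquad q'=c'+\sum_if_iD_i(\eta)+O(\eta^2),
\]
where $c$ and $c'$ do not depend on $x$. At $\xi=\zeta$ we obtain $\{q,q'\}=-\sum_{i,j}f_i'f_jD_j(\alpha_i)$, and Lemma~\ref{lem:local} gives \eqref{eq:A2}.
\end{proof}

\section{The rank-two case -- type $A_2$}\label{sec:A2}

The solutions of \eqref{eq:A2} are known \cite{BP,BB}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:A2}
After subtracting a common constant, every solution of \eqref{eq:A2} is one of the following:
\begin{enumerate}
\item[(i)] $f_i=C\wp(t+a_i)$, where $C\ne0$ and $a_1+a_2+a_3$ is a period;
\item[(ii)] $f_i=C_ie^{\lambda t}$, where $\lambda\ne0$;
\item[(iii)] three affine functions with the same slope;
\item[(iv)] two of the $f_i$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Exclude (iv). Then the $f_i$ are distinct at a generic point of the plane $\sum t_i=0$. Equation \eqref{eq:A2} says that the three points $(f_i,f_i')$ are collinear, so $f_i'=mf_i+c$ for functions $m,c$ on this plane. Put
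\[
\kappa_i=\frac{f_i''-mf_i'}{\prod_{j\ne i}(f_i-f_j)},\qquad D=\partial_{t_2}-\partial_{t_3}.
\]
Applying $D$ to $f_i'=mf_i+c$, we get $Dc=-f_1Dm$ and $Dm=\kappa_2(f_2-f_3)=\kappa_3(f_2-f_3)$. By symmetry all the $\kappa_i$ are equal to one function $\kappa$. Applying $D$ to $f_1''=mf_1'+\kappa(f_1-f_2)(f_1-f_3)$ and using \eqref{eq:A2}, we get $D\kappa=0$. By symmetry $\kappa$ is constant.

The polynomial
\[
Q(T)=(mT+c)^2+2\kappa(T-f_1)(T-f_2)(T-f_3)
\]
satisfies $Q(f_i)=f_i'^2$ and $Q'(f_i)=2f_i''$. Moreover,
\[
DQ=2\kappa(T-f_1)\{(mT+c)(f_2-f_3)-f_2'(T-f_3)+f_3'(T-f_2)\}.
\]
The last factor has degree at most one and vanishes at $T=f_2$ and $T=f_3$. Hence $DQ=0$, and by symmetry $Q$ has constant coefficients.

If $\kappa=0$, then $m$ and $c$ are constant, which gives (ii) or (iii). If $\kappa\ne0$, no $f_i$ is constant, since otherwise $\kappa_i=0$. Then $f_i'^2=Q(f_i)$ gives $f_i=2\kappa^{-1}\wp(t+a_i)$ up to a common constant. The group law on the cubic gives the condition on $\sum a_i$.
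\end{proof}

\section{The rank-two case -- type $B_2$}\label{sec:B2}

In this section $x$ and $y$ are scalar variables. For holomorphic germs $f,g,v,w$, put
\[
a=f(x+y)-g(x-y),\qquad b=v(x)-w(y),\qquad K_v\varphi=(v'\varphi+2v\varphi')'.
\]
We solve the equation
\begin{equation}\label{eq:B2}
K_va=K_wa,
\end{equation}
where $K_v$ acts in $x$ and $K_w$ acts in $y$. This equation governs the commutants with principal symbol $\xi_1^2\xi_2^2$; see \cite{O,OO}. Since $a_{xx}=a_{yy}$, it can be written as
\begin{equation}\label{eq:sym}
a\Delta b+3\ip{\nabla a}{\nabla b}+b\Delta a=0.
\end{equation}
It is therefore preserved by translations, dilations, $W(B_2)$ and the duality, which exchanges the roles of $a$ and $b$. We may also add a common constant to $f,g$ or to $v,w$.

Fix a base point $x_*$, and put $A=\int_{x_*}^xa\,dx$ and $B=\int_{x_*}^xaA_y\,dx$. Integrating \eqref{eq:B2} in $x$ gives
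\[
v'a+2va_x=w''A+3w'A_y+2wa_x+c(y).
\]
Multiplying by $a$ and integrating again, we obtain
\begin{equation}\label{eq:int}
(v-w)a^2=\tfrac12w''A^2+3w'B+c(y)A+d(y).
\end{equation}

The symmetry at a pole in the next lemma also underlies \cite{O,T}.

\begin{lemma}\label{lem:mero}
Suppose that $a\ne0$ and $b\ne0$. Then $f,g,v,w$ extend meromorphically to $\C$. If $v$ has a pole at $x_0$, then $a(x_0,y)\equiv0$, so that $a$ is odd in $x-x_0$. The same holds for $w$. Dually, $b$ vanishes identically on every polar line of $f(x+y)$ or $g(x-y)$.
\end{lemma}

\begin{proof}
Take the germs at $0$. Let $\rho$ be the largest radius of a disc about $0$ in which $f$ and $g$ are meromorphic, and define $\rho'$ in the same way for $v$ and $w$. Let $|x_0|<\rho$.

If $a(x_0,y)\not\equiv0$, choose a small $y$ such that $a$ is holomorphic and non-zero at $(x_0,y)$. For this $y$, \eqref{eq:B2} is a linear differential equation for $v$ which is regular near $x_0$. The remaining points $x_0$ form a discrete set. Near each of them, \eqref{eq:int} for a generic small $y$ shows that every branch of $v$ is meromorphic. Thus $v$ continues meromorphically along all paths in $|x|<\rho$, and it has poles only where $a(x_0,y)\equiv0$.

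The same applies to $w$, so $\rho'\ge\rho$. The dual argument gives $\rho\ge2\rho'$. Hence $\rho=\rho'=\infty$.
\end{proof}

The next lemma is the key step. Its proof adapts the Wiman--Valiron method \cite{H}.

\begin{lemma}\label{lem:growth}
Suppose that $a$ is entire and non-zero, and that $w$ is not constant. Then there are $\lambda\in\C$ and $\psi\ne0$ such that
\[
\psi''=\lambda^2\psi,\qquad K_w\psi\in\C\psi .
\]
If $a$ is not a polynomial, $\psi$ is a limit of functions $a(x_j,\cdot)/M_j$ with $M_j\to\infty$.
\end{lemma}

\begin{proof}
Translate so that $v$ and $w$ are holomorphic at $0$ and $w'(0)\ne0$. Take $x_*=0$. Then $c(y)$ and $d(y)$ are holomorphic near $0$.

Suppose first that $a$ is a polynomial, with leading term $x^N\psi(y)$ in $x$. Then $\psi''=0$. By \eqref{eq:int}, $v$ is rational and $v=O(x^2)$ at infinity. The coefficient of $x^N$ in \eqref{eq:B2} gives $K_w\psi\in\C\psi$.

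Now suppose that $a$ is not a polynomial. Put $\Phi(x)=(a,a_x,a_y)(x,0)$ and $M(r)=\max_{|x|\le r}\|\Phi(x)\|$. The function $\log M(e^\tau)$ is convex, and its slope $\nu(\tau)$ tends to infinity. The intervals on which $j^2\le\nu<(j+1)^2$ cover a half-line. Since $\sum j^{-4/3}<\infty$, infinitely many of them have length greater than $2j^{-4/3}$. For such $j$, let $\log r_j$ be the midpoint of the interval, and put $M_j=M(r_j)$. Choose $x_j$ with $|x_j|=r_j$ and $\|\Phi(x_j)\|=M_j$, and put $\kappa_j=j^2/x_j$. For every fixed $C>0$ we have
\begin{equation}\label{eq:tail}
M(r)\le M_j\bigl\{(1+o(1))(r/r_j)^{j^2}+\exp(-j^{2/3})\bigr\}
\qquad(r\le r_j+C/|\kappa_j|).
\end{equation}
In particular, $M_j$ grows faster than any power of $j$.

We pass to subsequences freely. Since $x_j+X/\kappa_j=x_j(1+X/j^2)$, the functions $\Phi(x_j+X/\kappa_j)/M_j$ converge to an entire function of $X$. It is bounded by $|e^X|$ and has norm one at $X=0$. By Liouville's theorem,
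\begin{equation}\label{eq:limit}
\Phi(x_j+X/\kappa_j)/M_j\longrightarrow e^X(\phi_1,\phi_2,\phi_3),\qquad(\phi_1,\phi_2,\phi_3)\ne0.
\end{equation}

Consider the region $|x|\le r_j+C/|\kappa_j|$, $|y|\le C\min(1,1/|\kappa_j|)$. Put
\[
m_j=\bigl((|x|+|y|)/r_j\bigr)^{j^2}+\varepsilon_j,
\]
where $\varepsilon_j$ stands for any positive sequence decreasing faster than all powers of $j$. In this region $m_j=O(1)$, and integration from $0$ to $x$ turns $O(m_j)$ into $O(m_j/|\kappa_j|)$. By d'Alembert's formula and \eqref{eq:tail}, the functions $a,a_x,a_y$ are $O(M_jm_j)$.

\emph{Case 1: $\kappa_j\to\infty$.} Integrating $a_x$ gives $a=O(M_jm_j/|\kappa_j|)$. Hence $\phi_1=0$ and
\[
A=O(M_j|\kappa_j|^{-2}),\qquad A_y=O(M_j|\kappa_j|^{-1}),\qquad B=O(M_j^2|\kappa_j|^{-3}).
\]
Put $x=x_j+X/\kappa_j$ and $y=Y/\kappa_j$. By \eqref{eq:limit} and the wave equation, $\kappa_ja/M_j$ converges to
\[
a_\infty=e^X\psi(Y)+\text{const},\qquad\psi=\phi_2\cosh Y+\phi_3\sinh Y\ne0.
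\]
Near a point where $a_\infty\ne0$, equation \eqref{eq:int} shows that $\kappa_j(v(x)-w(0))$ is bounded; here we use $|\kappa_j|=O(j^2)$. So this function converges to some $V(X)$. Also $\kappa_j(w(y)-w(0))\to w'(0)Y$. In the limit, \eqref{eq:B2} becomes
\[
K_Va_\infty=w'(0)e^X(3\psi'+2Y\psi).
\]
Then $Y\psi$ is a linear combination of $1$, $\psi$ and $\psi'$, which is impossible.

\emph{Case 2: $\kappa_j\to\lambda\in\C$.} Now $A$ and $A_y$ are $O(M_j/|\kappa_j|)$, and $B=O(M_j^2|\kappa_j|^{-2})$. Put $x=x_j+X/\kappa_j$, and let $y$ range over a small fixed disc. By \eqref{eq:limit} and d'Alembert's formula, $a/M_j\to e^X\psi(y)$, where
\[
\psi''=\lambda^2\psi,\qquad\psi(0)=\phi_1,\qquad\psi'(0)=\phi_3.
\]
Since $\phi_2=\lambda\phi_1$, we have $\psi\ne0$. By \eqref{eq:int}, $\kappa_j^2v(x)$ is locally bounded, so it converges to some $V(X)$. In the limit, \eqref{eq:B2} becomes $(V''+3V'+2V)\psi=K_w\psi$. Fixing $X$ gives the assertion.
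\end{proof}

The equation $K_w\psi\in\C\psi$ is easy to integrate. If $\lambda\ne0$, then $K_w\psi=0$ is equivalent to $w\in\N(\psi)$, and the general solution is
\begin{equation}\label{eq:exp}
w\in\C+\N(\psi).
\end{equation}
If $\lambda=0$, then $\psi$ is constant or a multiple of $y-y_0$, and
\begin{equation}\label{eq:rat}
w\in\spn(1,y,y^2)\quad\text{or}\quad w\in\spn\bigl(1,(y-y_0)^2,(y-y_0)^{-2}\bigr).
\end{equation}
Thus, \emph{if $a$ is entire and non-zero, each of $v$ and $w$ has the form \eqref{eq:exp} or \eqref{eq:rat}.}

\begin{proposition}\label{prop:pole}
Suppose that $a$ is entire and non-zero, and that $w$ has a pole. After a translation, a dilation and the addition of a common constant to $v$ and $w$, we have $f=g$, and one of the following holds.
\begin{enumerate}
\item[(i)] The poles of $w$ form $\pi i\Z$, and $a=\varphi(x)\sinh y$ with $\varphi''=\varphi$, $v\in\N(\varphi)$ and $w\in\N(\sinh)$.
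\item[(ii)] $w=C\sinh^{-2}y$ and $a=\varphi_1(x)\sinh y+\varphi_2(x)\sinh2y$, with $\varphi_k''=k^2\varphi_k$, $\varphi_2\ne0$ and $K_v\varphi_1=K_v\varphi_2=0$.
\item[(iii)] $w$ is rational and $f$ is a polynomial. If $\deg f\ge3$, then $w=Cy^{-2}$ and $v=C'x^{-2}$. In that case, either $C'=0$ and $\deg f\le4$, or $f$ is even of degree $4$, or $f$ is even of degree $6$ and $C=C'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put a pole of $w$ at $0$. Then $f=g$ by Lemma~\ref{lem:mero}.

We first show that $f$ is an exponential polynomial. By \eqref{eq:sym},
\[
a_{xx}=a_{yy}=-(3b_xa_x+3b_ya_y+a\Delta b)/2b.
\]
So $(a,a_x,a_y,a_{xy})$ satisfies a first-order linear system whose coefficients are polynomials in the ratios $\partial^\gamma b/b$. If $w$ is non-constant and of the form \eqref{eq:exp}, restrict the system to a generic line $x=\text{const}$. Its coefficients are then rational in $e^{\lambda y}$ and bounded at $e^{\lambda y}=0,\infty$. These two points are regular singular, so every entire solution is an exponential polynomial. The same argument applies if $v$ is non-constant and of the form \eqref{eq:exp}. If $v$ and $w$ are both rational, restrict to a generic line through the origin. There $\partial^\gamma b/b=O(|x|^{-|\gamma|})$, so infinity is a regular singular point and every entire solution is a polynomial. Since $2f'=a_x+a_y$, the claim follows.

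Suppose that $w$ has the form \eqref{eq:exp}. We can normalize it so that $w\in\N(\sinh)$ and its poles form $\pi i\Z$. By Lemma~\ref{lem:mero}, $f$ has the period $2\pi i$. Hence
\[
a=\sum_{k=1}^N\varphi_k(x)\sinh ky,\qquad\varphi_k''=k^2\varphi_k,\quad\varphi_N\ne0.
\]
Letting $\operatorname{Re}y\to\infty$ in \eqref{eq:B2}, we get $K_v\varphi_N=0$, that is, $v\in\N(\varphi_N)$. Now let $\operatorname{Re}x$ tend to an end at which $\varphi_N$ grows. There $K_va$ stays bounded, so $K_w\sinh Ny=0$. Thus $w$ has the period $2\pi i/N$, which forces $N\le2$. If $N=1$, we have (i). If $N=2$, then $w=C\sinh^{-2}y$ and $K_wa=0$, and we have (ii).

Suppose that $w$ is rational. Decompose $a$ according to the exponentials $e^{\mu y}$ which occur in it. Each component solves \eqref{eq:B2}, so it is odd in $y$ by Lemma~\ref{lem:mero}. Therefore only $\mu=0$ occurs, and $f$ is a polynomial. By \eqref{eq:int}, $v$ is rational. We may write
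\[
w=c_3y^2+Cy^{-2},\qquad v=c_2x^2+c_1x+c_0+C'x^{-2},
\]
and we use the formula
\[
K_{x^p}x^j=(p+j-1)(p+2j)x^{p+j-2}.
\]
Let $k=\deg f\ge3$. The top part of $a$ contains $x^{k-1}y$ and $x^{k-3}y^3$. The terms of degree $k$ in \eqref{eq:B2} give $k^2c_2=4c_3$ and $(k-2)^2c_2=16c_3$, so $c_2=c_3=0$. The terms of degrees $k-1$ and $k-2$ then give $c_1=c_0=0$.

If $C'=0$, only $y$ and $y^3$ can occur in $a$, so $k\le4$. If $C'\ne0$, then $f$ is even by Lemma~\ref{lem:mero}. For $k\ge6$, the coefficient of $x^{j-4}y^l$ gives
\[
\frac{C'}{j(j-2)}=\frac{C}{(l+2)(l+4)}\qquad(j\ge5,\ l\ge1\text{ odd},\ j+l=k).
\]
The choices $j=5$ and $l=1$ together give $k=6$ and $C=C'$.
\end{proof}

\begin{proposition}\label{prop:entire}
Suppose that $a$ and $b$ are entire, $\Delta a\ne0$ and $\Delta b\ne0$. Then, up to the symmetries of \eqref{eq:B2},
\[
a=\varphi(x)\psi(y),\qquad\varphi''=\varphi,\quad\psi''=\psi,\quad v\in\N(\varphi),\quad w\in\N(\psi).
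\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth} and its dual, each of $f,g,v,w$ is a polynomial of degree at most two or belongs to some $\spn(1,e^{\mu t},e^{2\mu t})$. Write $a$ and $b$ as sums of exponentials on $\C^2$ with polynomial coefficients. The non-zero frequencies of $a$ lie on at most one ray in each of the lines $\C(1,\pm1)$. Those of $b$ lie on at most one ray in each coordinate axis. Let $a_0$ and $b_0$ be the parts of frequency zero.

For a generic real linear form $\ell$ on $\C^2$, the terms of $a$ and $b$ whose frequencies maximize $\ell$ solve \eqref{eq:sym} by themselves. The non-zero frequencies are not isotropic. Hence, by \eqref{eq:sym}, one of the two maximal frequencies is zero if and only if the other is.

Suppose that $a_0\ne0$. Taking all generic $\ell$ that are negative on the non-zero frequencies of $a$, we see that $b_0\ne0$ and that the frequencies of $b$ lie in the convex cone spanned by those of $a$. By symmetry the two cones coincide. They have no extreme ray in common, so both are $\{0\}$, and $a,b$ are quadratic polynomials. The non-harmonic parts of $a$ and $b$ are $\delta(x^2+y^2)$ and $\delta'(x^2+y^2)$ with $\delta\delta'\ne0$. The non-harmonic part of the left side of \eqref{eq:sym} is then $20\delta\delta'(x^2+y^2)$, a contradiction. Therefore $a_0=0$ and, in the same way, $b_0=0$. We may assume that $f,g,v,w$ have no constant terms.

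Every frequency $\mu$ of $a$ in the variable $x$ is a negative real multiple of every frequency $p$ of $v$. Otherwise a generic real linear form on $\C$ is positive on both. The frequencies $\mu^*$ and $p^*$ maximizing it would satisfy $(p^*+\mu^*)(p^*+2\mu^*)=0$ by \eqref{eq:B2}, which is impossible. The same holds for $y$ and $w$. Now let $\mu$ and $\mu'$ be frequencies of $f$ and $g$. Then $v\ne0$ forces $\mu/\mu'>0$, and $w\ne0$ forces $\mu/\mu'<0$. So one of the four functions vanishes, and by symmetry we may assume $f=0$.

After a dilation, the set of frequencies of $g$ is $\{1\}$ or $\{1,2\}$. Those of $v$ are then negative, and those of $w$ are positive. The frequencies of $K_va$ have negative coordinate sum, and those of $K_wa$ have positive coordinate sum. Hence both sides of \eqref{eq:B2} vanish. This gives $v\in\N(e^{kx})$ and $w\in\N(e^{-ky})$ for each frequency $k$ of $g$. If there is only one frequency, we are done. If there are two, then
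\[
b=Ce^{-2x}-C'e^{2y}=(Ce^{-(x+y)}-C'e^{x+y})\,e^{-(x-y)},\qquad g\in\N(e^{-t}),
\]
and the dual solution has the stated form.
\end{proof}

For the remaining case we quote the solution of the invariant problem.

\begin{theorem}[\cite{OOS,OO}]\label{thm:OO}
Let $f=g$ and $v=w$ be even meromorphic functions with poles at $0$ which satisfy \eqref{eq:B2}. Up to a dilation, the duality and an additive constant, $f(x+y)+g(x-y)+v(x)+w(y)$ is a potential of type {\rm(I)} or {\rm(VI\,a)} with $m=2$.
\end{theorem}

\begin{theorem}\label{thm:B2}
For every solution of \eqref{eq:B2}, the function $f(x+y)+g(x-y)+v(x)+w(y)$ is one of the potentials of Theorem~\ref{thm:B} with $m=2$.
\end{theorem}

\begin{proof}
If $\Delta a=0$ or $\Delta b=0$, we obtain (V) or its dual. So assume that neither vanishes.

If neither $a$ nor $b$ is entire, we may assume that $f$ and $v$ have poles at $0$. Lemma~\ref{lem:mero} gives $g(t)=f(-t)$ and $w(t)=v(-t)$. Then $g$ and $w$ have poles at $0$ too, so $f=g$ and $v=w$. Theorem~\ref{thm:OO} applies.

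By duality we may now assume that $a$ is entire. If $b$ is also entire, Proposition~\ref{prop:entire} gives (III). Otherwise we may assume that $w$ has a pole, and we use Proposition~\ref{prop:pole}. Case (i), and case (ii) with $\varphi_1=0$, give (III). Case (ii) with $v=0$ gives the dual of (II). In the rest of case (ii), $v$ is a non-zero element of $\N(\varphi_1)\cap\N(\varphi_2)$. If $v$ has a pole, which we put at $0$, then $\varphi_k\in\C\sinh kx$ and we get (VI\,b). If $v$ is entire, then $\varphi_k\in\C e^{kx}$ after a change of sign of $x$, and we get (VI\,c). In case (iii) we have $\deg f\ge3$, because $\Delta a\ne0$. Its three alternatives give the dual of (II), the potential (VI\,d), and the dual of (I).
\end{proof}

\section{Determination of the potential -- types $A_n$, $D_n$ and $E_n$}\label{sec:ADE}

In this section and the next, we call a root $\alpha$ of squared length $2$ \emph{nonlinear} if $u_\alpha''\ne0$, and \emph{linear} otherwise. Join two nonlinear roots if they are not orthogonal. The following lemma also applies to the long roots of $B_n$.

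\begin{lemma}\label{lem:comp}
A connected component which is not a single pair $\pm\alpha$ has one of the following forms.
\begin{enumerate}
\item[(a)] It is an irreducible root subsystem $\Psi$, and $u_\alpha(t)=C\wp(t+\ip\alpha{x_0})$ modulo affine functions for all $\alpha\in\Psi$, with fixed $C$, $\wp$ and $x_0$.
\item[(b)] It is $\Pi\cup-\Pi$, where $\ip\alpha\beta\le0$ for distinct $\alpha,\beta\in\Pi$, and $u_\alpha(t)=C_\alpha e^{\lambda t}$ modulo affine functions for all $\alpha\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be nonlinear roots with $\ip\alpha\beta=-1$. By Proposition~\ref{prop:A2}, the triple $\alpha,\beta,-\alpha-\beta$ falls under (i) or (ii) of Lemma~\ref{lem:A2}. The function $u_\alpha''$ determines which case occurs. It also determines $C$, $\wp$ and the shift $a_\alpha$ modulo periods in case (i), and the exponent $\lambda_\alpha$ in case (ii). So the same case occurs throughout a component.

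In case (i) the third root is also nonlinear, so the component is a root subsystem. Modulo periods, $a_{-\alpha}=-a_\alpha$ and $a_{\alpha+\beta}=a_\alpha+a_\beta$. Choose $x_0$ with $\ip\alpha{x_0}=a_\alpha$ for the simple roots. Induction on the height gives (a).

In case (ii) we have $\lambda_{-\alpha}=-\lambda_\alpha$, and $\lambda_\alpha=\lambda_\beta$ whenever $\ip\alpha\beta=-1$. So all the exponents are $\pm\lambda$. The set $\Pi$ of roots with exponent $\lambda$ contains no pair with $\ip\alpha\beta=1$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
Here $S=0$, so all the $\sigma_\alpha$ vanish and the affine functions in Lemma~\ref{lem:comp} are constants. In case (b), the Gram matrix of $\Pi$ is an indecomposable positive semidefinite Cartan matrix, hence of finite or affine type. So $\Pi$ is a base or an extended base of the subsystem that it generates. Thus the components of nonlinear roots give summands of the forms (1), (2) and (3). They are mutually orthogonal, so one translation removes all the shifts $x_0$.

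It remains to consider the linear roots for which $u_\alpha$ is not constant. By Lemma~\ref{lem:A2}, they are orthogonal to all nonlinear roots. A pair $\pm\alpha$ of them which is orthogonal to all the others gives a summand (1). In a larger connected set, Lemma~\ref{lem:A2}\,(iii) applies to every pair with $\ip\alpha\beta=-1$. As above, the slopes are $\pm c$, and the roots of slope $c$ have pairwise non-positive inner products. Among these are three roots with sum zero, and any further root of slope $c$ must be orthogonal to all three. So the connected set is of type $A_2$, and its contribution to $R$ is constant. The theorem now follows from \eqref{eq:R}.
\end{proof}

\section{Determination of the potential -- type $B_n$}\label{sec:Bn}

The positive roots are $e_i$ and $e_i\pm e_j$ with $i<j$. Here the matrix $S$ need not vanish, and we first control its effect. For $i\ne j$, the entry $S_{ij}$ has poles only along $\xi_i=\pm\xi_j$. Hence, for $\epsilon=\pm1$,
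\begin{equation}\label{eq:l}
S_{ij}=\frac{l_{ij}(\xi)}{\xi_i^2-\xi_j^2},\qquad
\sigma_{e_i-\epsilon e_j}=-\frac{\epsilon\,l_{ij}}{2\xi_i},
\end{equation}
where $l_{ij}=-l_{ji}$ is a linear form. Adding linear functions to $u_{e_i\pm e_j}$ changes $l_{ij}$ by an arbitrary combination of $\xi_i$ and $\xi_j$, and it leaves the other forms unchanged. Adding $ct$ to $u_{e_i}$ changes only $S_{ii}$, by $-c/\xi_i$.

Join the indices $i$ and $j$ if $e_i+e_j$ or $e_i-e_j$ is nonlinear. The connected components of this graph are our \emph{blocks}. The nonlinear roots in a block of size at least three form a single component in the sense of Lemma~\ref{lem:comp}. We fix the affine parts of the $u_\alpha$ as follows.
\begin{enumerate}
\item For a nonlinear root in a block of size at least three, $u_\alpha$ is exactly the function displayed in Lemma~\ref{lem:comp}.
\item For a block $\{i,j\}$, we choose $u_{e_i\pm e_j}$ so that $l_{ij}$ involves neither $\xi_i$ nor $\xi_j$.
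\item For every other long root, $u_\alpha=0$.
\item Finally, we choose the $u_{e_i}$ so that the constant vector $S\xi$ is zero.
\end{enumerate}
By \eqref{eq:R}, $R=\sum u_\alpha+\text{const}$. This is a sum of functions of the separate blocks.

\begin{lemma}\label{lem:l}
If $\alpha=e_i\pm e_j$ is nonlinear and $k\ne i,j$, then $l_{ik}$ and $l_{jk}$ vanish on $H_\alpha$.
\end{lemma}

\begin{proof}
Let $\beta=e_i\pm e_k$, and apply Proposition~\ref{prop:A2} in the plane of $\alpha$ and $\beta$. If $\beta$ is linear, then $u_\beta=0$, and Lemma~\ref{lem:A2} shows that $\sigma_\beta(\zeta)t$ is constant. If $\beta$ is nonlinear, then both $u_\beta$ and $u_\beta+\sigma_\beta(\zeta)t$ have the form (i) or (ii) of that lemma up to constants. In either case $\sigma_\beta(\zeta)=0$. By \eqref{eq:l}, $l_{ik}$ vanishes on $H_\alpha\cap H_\beta$ for both choices of $\beta$, and these two subspaces span $H_\alpha$. The proof for $l_{jk}$ is the same.
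\end{proof}

\begin{proposition}\label{prop:B2}
Suppose that $i$ and $j$ are joined. After adding suitable constants, the functions $f=u_{e_i+e_j}$, $g=u_{e_i-e_j}$, $v=u_{e_i}$ and $w=u_{e_j}$ satisfy \eqref{eq:B2}.
\end{proposition}

\begin{proof}
Let $i=1$ and $j=2$. We use Lemma~\ref{lem:local} with $y=(x_1,x_2)$, $\eta=(\xi_1,\xi_2)$ and $G'=\xi_1^2\xi_2^2$. Put $z=(x_3,\dots,x_n)$.

The entries $S_{1k}$ and $S_{2k}$ with $k\ge3$ are holomorphic at $\zeta$, and they vanish on $X$ by Lemma~\ref{lem:l}. So $S\xi=0$ gives
\[
\xi_1S_{11}+\xi_2S_{12}=O(\eta),\qquad\xi_1S_{12}+\xi_2S_{22}=O(\eta).
\]
Together with \eqref{eq:l}, this implies
\[
\ip{Sx}\eta=O(\eta),\qquad\tfrac12\ip{Sx}{\nabla G'}=l_{12}(\xi)(x_1\xi_2-x_2\xi_1)+O(\eta^3).
\]
Therefore \eqref{eq:theta} gives
\begin{align*}
q&=V+\ip E\eta+O(\eta^2),\qquad V=f+g+v+w+\text{const},\\
q'&=w\xi_1^2+v\xi_2^2+(f-g)\xi_1\xi_2+l_{12}(\xi)(x_1\xi_2-x_2\xi_1)+h(\xi)+O(\eta^3),
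\end{align*}
where $h$ does not depend on $x$. The vector $E$ is a $y$-gradient, coming from the roots outside the plane, plus an affine function of $x$. So its curl with respect to $y$ does not depend on $x$.

Write $q'=c+\ip\kappa\eta+Q(\eta)+O(\eta^3)$, with $Q$ quadratic in $\eta$. Then $c$ does not depend on $x$, and $\kappa=l_{12}(\zeta)(-x_2,x_1)+\text{const}$ is a Killing vector field on the plane. The term of degree zero in Lemma~\ref{lem:local} reads
\begin{equation}\label{eq:kill}
\ip\kappa{\partial_yV}=0.
\end{equation}

We claim that $l_{12}$ involves neither $\xi_1$ nor $\xi_2$. For a block of size two, this is our normalization. In a larger block, $1$ or $2$ is joined to a third index by a nonlinear root $\beta$. By Lemma~\ref{lem:l}, $l_{12}$ is a multiple of $\ip\beta\xi$. If this multiple is non-zero, then $l_{12}(\zeta)\ne0$. By \eqref{eq:kill}, after a translation $V=F(x_1^2+x_2^2)$. But then
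\[
0=\partial_1\partial_2(\partial_1^2-\partial_2^2)V=16x_1x_2(x_1^2-x_2^2)F'''',
\]
so $V$ is a polynomial. This is impossible, because $\partial_1\partial_2V=f''-g''$ is not a polynomial by Lemma~\ref{lem:comp}. The claim follows.

Absorbing the quadratic part of $h$ into the constants, we now have $Q=w\xi_1^2+v\xi_2^2+a\xi_1\xi_2$ with $a=f-g$. The term of degree one in $\{q,q'\}$ is
\[
\ip E{\partial_y}\ip\kappa\eta-\ip\kappa{\partial_y}\ip E\eta
-\ip{\partial_\zeta c}{\partial_z}\ip E\eta-\ip{\partial_yV}{\partial_\eta Q}.
\]
Regard linear forms in $\eta$ as one-forms in $y$. The first two terms give minus the Lie derivative of $E$ along $\kappa$. This form is closed, because $E$ has constant curl and $\kappa$ is a Killing field. The third term is closed because the curl of $E$ does not depend on $z$. By Lemma~\ref{lem:local}, the last term is closed as well:
\[
\partial_2(2w\,\partial_1V+a\,\partial_2V)=\partial_1(2v\,\partial_2V+a\,\partial_1V).
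\]
Substituting $\partial_1V=v'+\partial_2a$ and $\partial_2V=w'+\partial_1a$, we obtain \eqref{eq:B2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For blocks of size two, combine Proposition~\ref{prop:B2} with Theorem~\ref{thm:B2}. Now take a block of size $m\ge3$.

\emph{Case {\rm(a)} of Lemma~\ref{lem:comp}.} The subsystem $\Psi$ involves all $m$ indices. After changes of sign, it is $\{e_i-e_j\}$ or $\{\pm e_i\pm e_j\}$. After a translation and a dilation, $u_\alpha=CU+\text{const}$ for $\alpha\in\Psi$, where $U$ is an elliptic $\wp$, $\sinh^{-2}t$ or $t^{-2}$. For each pair of indices, Proposition~\ref{prop:B2} gives \eqref{eq:B2} with, respectively,
\[
a=c-CU(x-y)\qquad\text{or}\qquad a=c+CU(x+y)-CU(x-y).
\]
If $b=0$, then $v=w$ is constant. Otherwise Lemma~\ref{lem:mero} gives $v=w$, and $v$ is even in the second case. So all the $u_{e_i}$ in the block agree with one function $v$ up to constants.

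Suppose that $v$ is entire and non-constant. By the dual of Lemma~\ref{lem:growth}, $U$ is not elliptic. We apply the dual of Proposition~\ref{prop:pole}. If $U=\sinh^{-2}t$, it gives $v\in\spn(1,e^{\pm2t},e^{\pm4t})$. If $U=t^{-2}$, it shows that $v$ is a polynomial, of degree at most four in the first case and at most six in the second. Thus we obtain (II) or (I).

Suppose that $v$ has a pole $x_0$. Then $a(x_0,y)\equiv0$. This forces the second case, with $2x_0$ a period of $U$ and $c=0$. Now fix a generic point $(x_*,y_*)$. Using \eqref{eq:B2} first on $y=y_*$ and then on $x=x_*$, we see that a solution $(v,w)$ is determined by the five numbers $v(x_*)$, $v'(x_*)$, $w(y_*)$, $w'(y_*)$, $w''(y_*)$. The constants and the four functions listed in (I), with $w=v$, are solutions \cite[\S4.1]{Os2}. Hence they span all solutions, and we obtain (I).

\emph{Case {\rm(b)} of Lemma~\ref{lem:comp}.} Dilate so that $\lambda=1$. Two roots of $\Pi$ with exactly one index in common have opposite signs at that index. So each index has at most two neighbors, and the graph of the block is a path or a cycle. If an edge carries two roots of $\Pi$, they have opposite signs at one endpoint, and that endpoint has no other neighbor. Therefore, after a signed permutation, $\Pi$ consists of the roots $e_i-e_{i+1}$ for $i<m$, together with either $e_m-e_1$ or a subset of $\{-e_1-e_2,\ e_{m-1}+e_m\}$. A translation makes the coefficients of the $e^{x_i-x_{i+1}}$ equal to one.

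On each edge $\{i,j\}$ we have $a=\varphi(x_i)\psi(x_j)+\text{const}$, with $\varphi''=\varphi$ and $\psi''=\psi$. Lemma~\ref{lem:growth}, including its last assertion, gives
\[
u_{e_i}\in\C+\N(\varphi),\qquad u_{e_j}\in\C+\N(\psi).
\]
At an index with two neighbors, the two functions $\varphi$ are multiples of $e^t$ and $e^{-t}$, so $u_{e_i}$ is constant. At the ends of a path, they are multiples of $e^t-Ce^{-t}$ and $e^{-t}-C'e^t$. Thus we obtain (III) or (IV).
\end{proof}

\begin{remark}
Under the hypotheses of \cite{T}, one commutant of order four already determines the potential. For arbitrary potentials this is false. Take $n=3$ and
\[
R=\ip xx+\tfrac83(x_1+x_2+x_3)^2,
\]
an oscillator with frequencies $1,1,3$. In its normal coordinates, $\sum\xi_i^4$ has no term that is cubic in the momentum of frequency $3$. Every other quartic monomial is the principal symbol of a product of creation and annihilation operators of total frequency zero. Hence $L$ has a commutant with principal symbol $\sum_{i<j}\xi_i^2\xi_j^2$. However, all the mixed derivatives $\partial_i\partial_jR$ are non-zero constants, so $R$ does not occur in Theorem~\ref{thm:B}.
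\end{remark}

\end{document}
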